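# Invisible submanifolds and the closed quotients of flows on Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gompf proved that a manifold obtained from $U$ by attaching one layer of handles of index at least two is the orbit space of a flow on $U\times\mathbb R$. We extend this from cocores of handles to arbitrary properly embedded submanifolds whose normal bundle contains an oriented plane bundle. We also show that every flow on a manifold with Hausdorff orbit space comes from a circle action. It follows that a closed manifold of dimension at least two is the orbit space of a flow on Euclidean space if and only if it is a homotopy sphere or a homotopy complex projective space. We answer Gompf's three closing questions.

## 1. Introduction

Manifolds are connected, metrizable and without boundary. Submanifolds may be disconnected. A *flow* is a continuous action of $\mathbb R$, and its *quotient* is its orbit space. Let
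$$h:\mathbb C^2\to\mathbb C\times\mathbb R,\qquad h(z,w)=(2z\bar w,\ |z|^2-|w|^2).$$
A smooth $n$-manifold $V$ is a *tame quotient* of a smooth $(n+1)$-manifold $X$ if there are a smooth flow on $X$ and a smooth surjection $q:X\to V$ such that:

* the fibres of $q$ are the orbits;
* $q$ is a submersion away from the fixed set;
* $q$ has the local form $h\times\mathrm{id}_{\mathbb R^{n-3}}$ at each fixed point.

Such a $q$ is open, so $V$ is the quotient of the flow. These are the local models used in [G].

### Previously known results

Calcut, Gompf and McCarthy [CGM, Theorem 1.1] showed that the quotient map of a flow onto a manifold is surjective on $\pi_1$. Calcut realized $\mathbb{CP}^m$ as a quotient of $\mathbb R^{2m+1}$ by deleting a point from the Hopf fibration [CGM, Example 2.10]. The best general result is the following.

**Gompf's theorem** [G, Theorems 2.3 and 3.1]. *If $V$ is obtained from $U$ by attaching a single layer of handles at infinity, of indices at least two, then $V$ is a tame quotient of $U\times\mathbb R$, with quotient map homotopy equivalent to the inclusion $U\subset V$.*

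Gompf deduced that quotients of Euclidean spaces include all homotopy spheres of dimension at least two, and open manifolds with prescribed free homology. He then asked [G, Questions 4.1 and 4.2]:

* **(Q1)** Is every simply connected $n$-manifold the quotient of a flow on $\mathbb R^{n+1}$?
* **(Q2)** Is every oriented $n$-manifold the quotient of a flow on $(\mathbb R^2-S)\times\mathbb R^{n-1}$, for some closed discrete $S$?
* **(Q3)** Can a quotient of a flow on $\mathbb R^{n+1}$ have torsion in its homology?

I know of no later progress on these questions.

### New results

**Theorem A.** *Let $V$ be a smooth manifold, and let $A\subset V$ be a closed subset of one of the following kinds:*

*(i) a smooth codimension-two submanifold, possibly with boundary, with orientable normal bundle;*

*(ii) a smooth submanifold without boundary, with components of possibly different dimensions, whose normal bundle splits as $\lambda\oplus\eta$ with $\lambda$ an oriented 2-plane bundle.*

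*Put $U=V-A$. Then $V$ is a tame quotient of $U\times\mathbb R$, with quotient map homotopic to $U\times\mathbb R\to U\subset V$. The fixed set is diffeomorphic to $\partial A$ in case (i), and to the unit sphere bundle of $\eta$ in case (ii).*

Gompf's theorem is the case of (ii) in which $A$ is the union of the cocores $\mathbb R^{n-k}$ of the handles. In that case $H_*(V,U)$ is always free. In Theorem A the topology of $A$ is arbitrary, which allows arbitrarily many layers of handles. In case (i), for instance, $H_k(V,U)\cong H_{k-2}(A,\partial A)$.

The proof deletes a partial cross-section from a circle action. The next theorem shows that all examples arise in this way.

**Theorem B.** *Suppose a flow on a topological manifold $X$ has Hausdorff quotient $V$. Then there are a topological manifold $E$ with a circle action and a closed set $L\subset E$, containing no fixed point and meeting each orbit at most once, such that:*

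* *$X=E-L$ and $V=E/S^1$;*
* *the orbits of the flow are the intersections of $X$ with the circle orbits.*

*Conversely, every such pair $(E,L)$ arises from a flow. If $X=\mathbb R^N$ with $N\ge1$ and $V$ is compact, then $E$ is homeomorphic to $S^N$.*

Thus the compact Hausdorff quotients of $\mathbb R^N$ are exactly the orbit spaces of nontrivial circle actions on $S^N$. This leads to a complete classification of closed quotient manifolds, with no regularity assumption on the flow.

**Theorem C.** *A closed topological manifold $V$ of dimension $n\ge1$ is the quotient of a flow on a Euclidean space if and only if $n\geq 2$ and $V$ is homotopy equivalent to $S^n$ or $\mathbb{CP}^{n/2}$. Such a flow is fixed-point free if and only if $V\simeq\mathbb{CP}^{n/2}$. Every smooth closed manifold of one of these homotopy types is a tame quotient of $\mathbb R^{n+1}$.*

So (Q1) has a negative answer for every $n\ge4$, as $S^2\times S^{n-2}$ shows. Theorem C also shows that two features of the constructions are necessary. The splitting hypothesis in Theorem A(ii) cannot be dropped, since $\mathbb{HP}^2-\mathbb{HP}^1=\mathbb R^8$. Fixed points cannot be avoided in Gompf's theorem for any index $k>2$, since $S^k$ is $\mathbb R^k$ with one $k$-handle attached.

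**Theorem D.** *Let a closed manifold $V$ of dimension $n\ge3$ be the quotient of a flow on a manifold homotopy equivalent to a graph. Then $\pi_1(V)$ is free or cyclic, and $\dim H^2(V;\mathbb Q)\le1$.*

*A closed oriented 3-manifold is the quotient of a flow on some $(\mathbb R^2-S)\times\mathbb R^2$ if and only if it is $S^3$, $S^1\times S^2$ or a lens space.*

So (Q2) has a negative answer for every $n\ge3$, as the torus shows. In contrast, (Q3) has a positive answer, and we find exactly which groups occur for tame quotients.

**Theorem E.** *Let $n\ge4$, and let $G_2,\dots,G_{n-1}$ be countable abelian groups. There is a noncompact tame quotient $V$ of $\mathbb R^{n+1}$ with $H_k(V;\mathbb Z)\cong G_k$ for $2\le k\le n-1$ if and only if $G_2$ and $G_{n-1}$ are free and $G_{n-2}$ is torsion-free.*

In particular, torsion occurs for every $n\ge6$. We also obtain:

* all symmetric intersection forms in dimensions divisible by four (Corollary 2.2);
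* unsmoothable flows on $\mathbb R^N$ for every $N\ge5$ (Corollary 4.2);
* open counterexamples to (Q1) (Proposition 4.3).

We do not classify noncompact quotients up to homeomorphism, and the freeness of $H_2$ in Theorem E is asserted only for tame quotients.

## 2. Proof of Theorem A

The proof globalizes Gompf's local model $h$ and uses Calcut's idea of puncturing circle orbits. We treat case (i) first.

**Step 1: a circle action with quotient $V$.** Extend $A$ by an open outer collar to a submanifold $A^+\subset V$ without boundary. Choose a smooth function $r:A^+\to\mathbb R$ with regular value $0$, such that $A=\{r\le0\}$ and $\partial A=\{r=0\}$. The normal bundle $\nu$ of $A^+$ can be made a Hermitian line bundle. Identify its total space with an open tubular neighbourhood $T$ of $A^+$. Put
$$E_T=\{(y,z,w): y\in A^+,\ z\in\mathbb C,\ w\in\nu_y,\ |z|^2-|w|^2=r(y)\}.$$
Let $u\in S^1\subset\mathbb C$ act by $(y,uz,u^{-1}w)$, and define $\pi:E_T\to T$ by $\pi(y,z,w)=2zw\in\nu_y$.

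Trivialize $\nu$ locally and conjugate $w$. Then $\pi$ is the pullback of $h$ by the map $(y,\zeta)\mapsto(\zeta,r(y))$. This map is transverse to the origin, which is the only critical value of $h$. Hence $E_T$ is smooth, $\pi$ is a principal circle bundle over $T-\partial A$, and $\pi$ has the local form $h\times\mathrm{id}$ over $\partial A$.

The defining equation gives
$$M:=\pi^{-1}(A)=\{z=0\}.$$
Along $M$ the differential of that equation does not involve $dz$ or $d\bar z$. So $z:E_T\to\mathbb C$ is a submersion near $M$.

The map $(\pi,z/|z|)$ identifies $E_T-M$ equivariantly with $(T-A)\times S^1$. Use it to glue $E_T$ to $U\times S^1$. The result is a smooth manifold $E$ with a circle action and orbit map $\pi:E\to V$. It is Hausdorff because its two pieces are the full preimages of the open sets $T$ and $U$, which cover $V$.

**Step 2: deleting a cross-section.** Let $\Pi=M\cup(U\times\{1\})$. Then $\Pi\cap E_T=\{z\in[0,\infty)\}$, and
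$$E-\Pi=U\times(S^1-\{1\})\cong U\times\mathbb R.$$
In particular, $\Pi$ is closed.

Near $M$, lift the vector field $\partial/\partial(\operatorname{Re}z)$ through the submersion $z$. Multiply the lift by a nonnegative function that is positive on $M$ and whose support is closed in $E$ and lies in the domain of the lift. After a further positive rescaling, we obtain a complete vector field on $E$.

Its flow fixes $E-E_T$ pointwise. On $E_T$ it preserves $\operatorname{Im}z$, does not decrease $\operatorname{Re}z$, and strictly increases $\operatorname{Re}z$ along $M$. So its time-one map $\psi$ satisfies
$$L:=\psi(\Pi)\subset U\times\{1\}.$$
Thus $L$ is closed, contains no fixed point, and meets each orbit at most once. Moreover $\psi$ is a diffeomorphism from $E-\Pi\cong U\times\mathbb R$ onto $X:=E-L$.

Rescale the generator of the circle action by a positive function on $X$ so that it becomes complete. A circle minus at most one point is connected, so the orbits of the resulting flow are the fibres of the surjection $\pi|X$. Hence $V$ is a tame quotient of $X$, with fixed set $\pi^{-1}(\partial A)\cong\partial A$. Finally, $\psi$ is isotopic to the identity, so $\pi\psi$ is homotopic on $E-\Pi$ to the projection onto $U$. This proves (i).

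**Step 3: case (ii).** Identify $\lambda\oplus\eta$ with a tubular neighbourhood of $A$ whose closed disc bundle of radius 2 is closed in $V$. The closed unit disc bundle $A'$ of $\eta$ satisfies (i).

Both $V-A$ and $V-A'$ meet each normal ray in an open interval containing $(1,\infty)$. Stretching along the rays gives a diffeomorphism $V-A\to V-A'$ that is the identity outside radius 2. To construct it, rescale the radial vector field inside radius $3/2$ so that it is complete on each of the two complements in the tube, and match the two flows along the sphere bundle of radius 2. This diffeomorphism is homotopic in $V$ to the inclusion. Now apply (i) to $A'$. ∎

**Corollary 2.1.** *(a) For $n\ge3$ and any compact $K\subset\mathbb R^{n-2}\subset S^n$, the manifold $S^n-K$ is a tame quotient of $\mathbb R^{n+1}$.*

*(b) For any compact $K\subset\mathbb{CP}^{m-1}$, the manifold $\mathbb{CP}^m-K$ is a tame quotient of $\mathbb R^{2m+1}$ by a fixed-point free flow.*

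*Proof.* For (a), take a round disc $D^{n-2}\supset K$ and put $A=D^{n-2}-K$. Then $U=S^n-D^{n-2}\cong\mathbb R^n$. For (b), put $A=\mathbb{CP}^{m-1}-K$, so that $U=\mathbb C^m$. ∎

This already answers (Q3), even without fixed points. If $K\subset\mathbb{CP}^2$ is a smooth curve of degree $d$, the Thom isomorphism gives
$$H_3(\mathbb{CP}^3-K)\cong H_1(\mathbb{CP}^2-K)\cong\mathbb Z/d.$$

In dimensions $4m>4$, Gompf realized all even intersection forms and some odd ones [G, Corollary 3.2(b) and Remark 3.3(i)]. The restriction can be removed.

**Corollary 2.2.** *Every symmetric bilinear form on a countable free abelian group is the intersection form of a tame quotient of $\mathbb R^{4m+1}$, for every $m\ge1$.*

*Proof.* Choose a basis and subtract 1 from each odd diagonal entry. Gompf realizes the resulting even form by attaching $2m$-handles to $\mathbb R^{4m}$ at infinity, one for each basis element.

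For each altered entry, regard the handle as a trivial bundle over its core $\mathbb R^{2m}$. Form its fibrewise connected sum with $\mathcal O(1)^{\oplus m}\to\mathbb{CP}^m$. This bundle has Euler number 1, so the entry is restored and the others are unchanged.

Let $A$ consist of the parts of the new bundles lying over $\mathbb{CP}^{m-1}$, together with the cocores of the unaltered handles. Since $\mathbb{CP}^m-\mathbb{CP}^{m-1}=\mathbb R^{2m}$, the complement of $A$ is diffeomorphic to the complement of all the original cocores, which is $\mathbb R^{4m}$. By the Thom isomorphism, the middle homology still has one basis element for each handle. Apply Theorem A(ii). ∎

## 3. Proof of Theorem B

We use three classical facts.

* (Whitney [W].) Through each non-fixed point of a flow $\phi$ on a manifold there is a local cross-section $\Sigma_0$. This means that, for some $\varepsilon>0$, the map $(y,t)\mapsto\phi_t(y)$ is an open embedding of $\Sigma_0\times(-\varepsilon,\varepsilon)$.
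* (Montgomery [M].) A pointwise periodic homeomorphism of a connected manifold has finite order.
* (Newman [N].) A nontrivial homeomorphism of finite order of a connected manifold has nowhere dense fixed set.

The use of Montgomery's theorem for return maps is familiar when all orbits are compact; compare Epstein [E]. The new point here is a return map that passes through infinity.

Let $\phi$ be the flow, $q:X\to V$ the quotient map, and $F$ the fixed set. We identify $F$ with its image in $V$, which is closed. Since $q$ is open and $V$ is Hausdorff, $V$ is locally compact, locally connected and metrizable. Every orbit is closed, hence locally compact. By the usual Baire argument it is homeomorphic to $\mathbb R$ modulo its stabilizer. So each orbit is a point, a circle or a properly embedded line.

**Step 1: the space $E$.** Let $C\subset V$ be the set of compact orbits. Let $K$ be a compact neighbourhood of a compact orbit $q^{-1}(v)$, with frontier $\partial K$. Then $q(\operatorname{int}K)-q(\partial K)$ is an open neighbourhood of $v$. Every orbit over it lies in $K$, because orbits are connected. Hence $C$ is open and $q$ is proper over $C$.

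Let $X^+=X\cup\{\infty\}$ be the one-point compactification. Put
$$L=\{\infty\}\times(V-C),\qquad E=\operatorname{graph}(q)\cup L\ \subset\ X^+\times V.$$
By the preceding paragraph $E$ is closed, so the projection $\pi:E\to V$ is proper. Identify $X$ with the graph, which is open and dense in $E$. Every fibre of $\pi$ over $V-F$ is a circle, oriented by the flow.

**Step 2: a cyclic return map.** Let $x\in X-F$, and take a local cross-section $\Sigma_0\ni x$. It is locally compact and locally connected. The map $q|\Sigma_0$ is open and has closed discrete fibres.

Choose a compact neighbourhood $K$ of $x$ in $\Sigma_0$ that meets the orbit of $x$ only in $x$. Let $\partial K$ be its frontier in $\Sigma_0$. Let $W$ be the component of $V-q(\partial K)$ containing $q(x)$, and put $\Sigma=K\cap q^{-1}(W)$.

Then $\Sigma$ is open in $\Sigma_0$ and closed in $q^{-1}(W)$. The map $q:\Sigma\to W$ is open and proper, with finite fibres. Each component of $\Sigma$ therefore maps onto $W$, and so contains $x$. Thus $\Sigma$ is connected.

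For $y\in\Sigma$, let $P(y)$ be the next point of $\Sigma$ on the oriented circle $\pi^{-1}(q(y))$. Then $P$ is a pointwise periodic bijection. Let $\tau(y)\in[\varepsilon,\infty]$ be the first return time of $y$ to $\Sigma$ under $\phi$, and let $\tau_-(y)$ be the first return time under the reversed flow.

*The functions $\tau$ and $\tau_-$ are continuous.* Lower semicontinuity holds because $\Sigma$ is closed in $q^{-1}(W)$. Upper semicontinuity holds because $\phi_{(-\delta,\delta)}(\Sigma)$ is open for every $\delta>0$.

*The map $P$ is a homeomorphism.* Where $\tau$ is finite, $P(y)=\phi_{\tau(y)}(y)$ is continuous. Suppose $y_i\to y$ and $\tau(y)=\infty$. By properness, the points $P(y_i)$ lie in a compact subset of $\Sigma$. Any limit point $y'$ of them lies on the orbit of $y$. Since $\tau_-(Py_i)=\tau(y_i)\to\infty$, we have $\tau_-(y')=\infty$. So $y'$ is the first point of $\Sigma$ on that line, which is $P(y)$. Thus $P$ is continuous, and so is $P^{-1}$ by symmetry.

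Now apply the theorems of Montgomery and Newman to $P\times\mathrm{id}$ on the connected manifold $\Sigma\times\mathbb R$. They show that $P$ has a finite order $m$, and that its points of exact period $m$ form a dense open set.

**Step 3: $\pi^{-1}(W)$ is the mapping torus of $P$.** For $0\le s\le\frac12$, put
$$a(y,s)=\tan\big(2s\arctan(\tau(y)/2)\big)\in[0,\infty].$$
This increases from $0$ to $\tau(y)/2$. Interpret $\phi_{\pm\infty}(y)$ as $(\infty,q(y))\in L$. Define $\Psi:\Sigma\times[0,1]\to\pi^{-1}(W)$ by
$$\Psi(y,s)=\begin{cases}\phi_{a(y,s)}(y),& s\le\frac12,\\ \phi_{-a(y,1-s)}(Py),& s\ge\frac12.\end{cases}$$
Then $\Psi(y,\cdot)$ parametrizes the arc from $y$ to $Py$.

Continuity needs checking only at points $(y,\frac12)$ with $\tau(y)=\infty$. Let $(y_i,s_i)\to(y,\frac12)$. By symmetry, assume $s_i\le\frac12$. Then $t_i=a(y_i,s_i)$ tends to $\infty$, and $2t_i\le\tau(y_i)$.

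If $\Psi(y_i,s_i)$ does not tend to $(\infty,q(y))$, then along a subsequence the $t_i$ are finite and $\phi_{t_i}(y_i)$ converges in $X$. The limit is $\phi_u(y)$ for some $u\in\mathbb R$. So $\phi_{t_i-u}(y_i)\to y$, and $y_i$ returns to $\Sigma$ at a time $t_i-u+o(1)$. For large $i$ this time lies strictly between $0$ and $\tau(y_i)$, a contradiction.

Hence $\Psi$ induces a continuous bijection from the mapping torus of $P$ to $\pi^{-1}(W)$. Both spaces are proper over $W$, so it is a homeomorphism. In particular, $E$ is a manifold.

The suspension flow, run at speed $m$, is a 1-periodic flow on $\pi^{-1}(W)$. Its orbits are the oriented fibres, and its minimal period is 1 on a dense open set.

**Step 4: gluing the local actions.** Cover $V-F$ by such sets $W_\alpha$, with 1-periodic flows $g^\alpha$. For $x$ over $W_\alpha\cap W_\beta$, the two orbit maps of $x$ are universal coverings of the same oriented circle. So there is a unique increasing homeomorphism $c_{\alpha\beta}(x,\cdot)$ of $\mathbb R$, fixing $0$, with
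$$g^\alpha_t x=g^\beta_{c_{\alpha\beta}(x,t)}x.$$
Uniqueness gives
$$c_{\alpha\beta}(x,t+t')=c_{\alpha\beta}(x,t)+c_{\alpha\beta}(g^\alpha_tx,t'),\qquad c_{\alpha\gamma}(x,t)=c_{\beta\gamma}\big(x,c_{\alpha\beta}(x,t)\big).$$
Near $t=0$, the function $c_{\alpha\beta}$ is a difference of time coordinates in a flow box of $g^\beta$, so it is jointly continuous there. By the first identity it is continuous everywhere. Also $c_{\alpha\beta}(x,1)=1$ on a dense set, hence for all $x$.

Take a partition of unity $(\rho_\beta)$ subordinate to the cover, and put
$$\ell_\alpha(x,t)=\sum_\beta\rho_\beta(\pi x)\,c_{\alpha\beta}(x,t).$$
This is a continuous family of increasing homeomorphisms of $\mathbb R$ fixing $0$ and $1$. Define $g$ by
$$g_{\ell_\alpha(x,t)}\,x=g^\alpha_t x.$$
The second identity shows that $g$ is independent of $\alpha$. The first shows that it is a flow. So $g$ is an action of $S^1=\mathbb R/\mathbb Z$ on $E-F$ whose orbits are the fibres of $\pi$.

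Extend $g$ by the identity on $F$. The extension is continuous, because $\pi$ is proper and its fibres over $F$ are points. Since $\pi$ is a closed surjection, $E/S^1=V$. This proves the first assertion.

We record three by-products.

* **(B1)** Fix an irrational $\theta$ and put $X^*=g_\theta X$. Then $L\subset X^*$. Indeed, $g_{-\theta}$ moves each point of $L$ to a different point of the same orbit, hence into $X$.
* **(B2)** If the flow is nontrivial and $V$ is an $n$-manifold, then $\dim X=n+1$. Indeed, $q|\Sigma$ is an open embedding near a point of exact period $m$.
* **(B3)** For a tame quotient, $g$ is free on $E-F$. Indeed, each $\Sigma$ can be chosen to inject into $V$, so that $P=\mathrm{id}$.

**Step 5: the Euclidean case.** Suppose $X=\mathbb R^N$ and $V$ is compact. Then $E$ and $L$ are compact. By (B1), $L$ lies in the interior of a round ball $B\subset X^*\cong\mathbb R^N$. Now $E-\operatorname{int}B$ is a compact region of $X$ bounded by a bicollared sphere. It is a ball by Brown's generalized Schoenflies theorem [B]. Hence $E\cong S^N$.

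**Step 6: the converse.** Given $(E,L)$ with $L\ne\emptyset$, choose an invariant metric and put
$$\delta(x)=\inf_{t\in\mathbb R}\big(|t|+\operatorname{dist}(g_tx,L)\big).$$
This function is continuous, vanishes exactly on $L$, and satisfies $\delta(g_tx)\le|t|$ for $x\in L$. So the integral $\int dt/\delta(g_tx)$ diverges as an orbit approaches $L$. Using it as a new time parameter gives the required complete flow on $E-L$. Its quotient is $E/S^1$, because $E-L\to E/S^1$ is an open surjection. ∎

## 4. Proof of Theorem C

Orbit spaces of circle actions on cohomology spheres were studied by Conner and Floyd [CF]. We need the ring structure when the orbit space is a manifold, and we give a direct argument. Cohomology is sheaf cohomology [Br], with coefficients in $k=\mathbb Q$ or $\mathbb F_p$ unless stated otherwise.

Let $\pi:E\to V$ be the orbit map of a circle action on a manifold, with fixed set $F$. Put $\mathcal L=R^1\pi_*k$. The Leray spectral sequence has two rows, so it gives a Gysin sequence
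$$\cdots\to H^{j+1}(E)\to H^j(V;\mathcal L)\xrightarrow{\ d\ }H^{j+2}(V)\xrightarrow{\ \pi^*\ }H^{j+2}(E)\to\cdots.\tag{1}$$
Up to sign, $d$ is $H^*(V)$-linear. It is natural under restriction to closed subsets of $V$. Since $\mathcal L|F=0$, classes in the image of $d$ restrict to zero on $F$.

For $k=\mathbb F_p$, let $Z_r\subset V-F$ be the set of orbits whose isotropy group has order of $p$-adic valuation $r$. The set $O_r=Z_0\cup\dots\cup Z_r$ is open, being the complement of the image of the fixed set of $\mathbb Z/p^{r+1}$. For $k=\mathbb Q$, put $Z_0=V-F$ and $Z_r=\emptyset$ for $r>0$. Write $k_Z$ for the constant sheaf on a locally closed set $Z$, extended by zero.

**Lemma 4.1.** $\mathcal L\cong\bigoplus_r k_{Z_r}$.

*Proof.* Let $R=\mathbb Q$ or the localization $\mathbb Z_{(p)}$, according to $k$. Evaluation on the loops $t\mapsto g_tx$, $0\le t\le1$, defines a sheaf map $R^1\pi_*R\to R_V$. By proper base change, the stalk of the source at an orbit is the $H^1$ of that orbit. So the map is injective. Its image has stalk $0$ on $F$, and stalk $\mu R$ at an orbit with isotropy of order $\mu$. This settles the case $k=\mathbb Q$.

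For $k=\mathbb F_p$, comparing stalks gives $\mathcal L=(R^1\pi_*R)/p$. The constant $p^r$ is a section of the subsheaf $R^1\pi_*R\subset R_V$ over $O_r$. Its image in $\mathcal L$ generates the stalks on $Z_r$ and vanishes on $O_{r-1}$. It therefore defines a map
$$k_{Z_r}=k_{O_r}/k_{O_{r-1}}\to\mathcal L.$$
The sum of these maps is an isomorphism on every stalk. ∎

### Necessity

Let the closed $n$-manifold $V$ be the quotient of a flow on Euclidean space. By [CGM], $V$ is simply connected, so $n\ge2$. By Theorem B and (B2), $V=E/S^1$ with $E=S^{n+1}$.

Put $b_j=\dim H^j(V)$ and $M^j=H^j(V;\mathcal L)$. Since $H^{n+1}(V)=0$, sequence (1) gives isomorphisms
$$d:M^j\xrightarrow{\ \cong\ }H^{j+2}(V)\qquad(0\le j<n).\tag{2}$$
As $V$ is compact, Lemma 4.1 gives a splitting of $H^*(V)$-modules
$$M^*=\bigoplus_r H_c^*(Z_r).$$
The exact sequences $H^j_c(O_{r-1})\to H^j_c(O_r)\to H^j_c(Z_r)$ bound $\dim H^j_c(O_r)$ by $\dim M^j$. Since $H^j(V,F)=\varinjlim H^j_c(O_r)$, we obtain
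$$\dim H^j(V,F)\le b_{j+2}\qquad(0\le j<n).\tag{3}$$

**Case 1: $F\ne\emptyset$.** By (2), restriction $H^j(V)\to H^j(F)$ is zero for $j\ge2$. Also $b_1=0$. So (3) gives
$$b_j\le b_{j+2}\qquad(0<j<n).\tag{4}$$
Since $b_{n+1}=0$, it follows that $b_j=0$ whenever $j>0$ and $j\not\equiv n\pmod 2$. This holds over every $\mathbb F_p$. Torsion in integral homology would give nonzero mod $p$ cohomology in two consecutive positive degrees. So $H_*(V;\mathbb Z)$ is torsion-free.

Now take $k=\mathbb Q$. Then $M^0=H^0(V,F)=0$, so $b_2=0$ and $n\ge3$. Poincaré duality gives $b_{n-2}=b_{n-1}=0$. By (4), $b_j=0$ for $0<j<n$. Thus $V$ is a simply connected homology sphere, and hence a homotopy sphere of dimension at least 3.

**Case 2: $F=\emptyset$.** Now (3) says that $b_j\le b_{j+2}$ for $0\le j<n$. Since $b_0=b_n=1$ and $b_{n+1}=0$, the dimension is even, say $n=2m$. Moreover $b_j=1$ for even $j\le n$, and $b_j=0$ for odd $j$.

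By compactness there is a largest $r$ with $Z_r\neq\emptyset$. The set $Z=Z_r$ is closed, so it has a unit class $0\ne1_Z\in H^0_c(Z)$.

Each $I_s=d(H_c^*(Z_s))$ is a graded ideal of $H^*(V)$. By Poincaré duality, every nonzero graded ideal contains $H^n(V)$. Since $M^{n-2}$ is one-dimensional, only one $I_s$ can contain $H^n(V)$. That ideal is $I_r$, because $d(1_Z)\ne0$.

So $I_s=0$ for $s\neq r$. By (2), $H_c^j(Z_s)=0$ for $s\ne r$ and $j<n$, and hence $H^j_c(V-Z)=0$ for $j<n$. Restriction
$$H^j(V)\to H^j(Z)=M^j$$
is therefore injective for $j<n$. It is bijective by a dimension count. Applying $d$ gives
$$H^{j+2}(V)=H^j(V)\cdot d(1_Z)\qquad(0\le j<n).$$
Thus $H^*(V;k)\cong k[x]/(x^{m+1})$ with $\deg x=2$, for every prime field $k$.

It follows that $H^*(V;\mathbb Z)$ is torsion-free. The powers $x,\dots,x^m$ of a generator $x\in H^2(V;\mathbb Z)$ are nonzero modulo every prime, so they are generators. The classifying map $V\to\mathbb{CP}^\infty$ of $x$ compresses into $\mathbb{CP}^m$ for dimensional reasons. The compressed map is a homotopy equivalence by Whitehead's theorem.

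The two cases give different homotopy types, which proves the assertion about fixed points.

### Sufficiency

Smooth homotopy spheres of dimension $n\ge2$ are tame quotients of $\mathbb R^{n+1}$ by [G, Corollary 3.2(a) and Examples 3.4(a,c)]. Topological homotopy spheres are standard, by the topological Poincaré conjecture.

If $V\simeq\mathbb{CP}^m$, we use Calcut's construction. The principal circle bundle $E\to V$ whose Euler class is a generator has total space a homotopy sphere. Let $L$ be one point. Then $E-L$ is homeomorphic to $\mathbb R^{2m+1}$, and Theorem B supplies the flow.

If $V$ is smooth, take the bundle and the time change to be smooth. The quotient is then tame. Finally, $E-L$ is diffeomorphic to $\mathbb R^{2m+1}$, since Euclidean space has a unique smooth structure in dimensions other than 4. ∎

### Two complements

Gompf found unsmoothable flows on $(\mathbb R^{2r+1}-8\text{ points})\times\mathbb R^m$ for $m\ge2r>2$ [G, Example 3.4(e)]. They exist on Euclidean space itself, starting in a lower dimension.

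**Corollary 4.2.** *For every $N\ge5$ there is a fixed-point free flow on $\mathbb R^N$, with manifold quotient, that is smoothable near each orbit but is not topologically conjugate to a smooth flow.*

*Proof.* Let $Q$ be Freedman's homotopy $\mathbb{CP}^2$ with nonzero Kirby–Siebenmann invariant [F]. Apply the preceding construction to $Q$. Choose the time change to be supported over a small ball in a chart of $Q$, and smooth in a trivialization over that chart. The resulting flow on $\mathbb R^5$ is smoothable on an invariant neighbourhood of each orbit. Take its product with the trivial flow on $\mathbb R^{N-5}$.

Every point has arbitrarily small neighbourhoods that meet each orbit in a connected set. So if the flow were smooth in some smooth structure, small transverse discs would inject into the quotient. They would give a smooth atlas on $Q\times\mathbb R^{N-5}$. This is impossible, since that manifold has nonzero Kirby–Siebenmann invariant. ∎

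**Proposition 4.3.** *Let a manifold $V$, possibly noncompact, be the quotient of a flow on Euclidean space. If $x,y\in H^2(V;\mathbb Q)$ and $x^2=0$, then $xyz=0$ for every rational class $z$ of positive degree. In particular, $S^2\times\mathbb{CP}^2\times\mathbb R^j$ is not such a quotient for any $j\ge0$.*

*Proof.* Use the notation of Section 3. Let $C_i$ be a component of $C$. Since $\pi^{-1}(C_i)$ lies in the contractible space $X$, the classes $x$ and $y$ pull back to zero on it. By (1) and Lemma 4.1, their restrictions to $C_i$ lie in a space of dimension at most one. Since $x^2=0$, this forces $xy|C_i=0$. Hence $xy|C=0$.

By (B1), the inclusion of $V-C\cong L$ in $V$ factors through the contractible space $X^*$. So $z$ vanishes on $V-C$, and therefore on an open neighbourhood of it. That neighbourhood and $C$ cover $V$, so $xyz=0$. ∎

## 5. Proof of Theorem D

The manifold $X$ carrying the flow is homotopy equivalent to a graph and $V$ is not, so the flow is nontrivial. Theorem B and (B2) give a closed manifold $E$ of dimension $N=n+1\ge4$.

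For any local system $\mathcal A$ on $E$, consider the exact sequence
$$H_c^2(X;\mathcal A)\to H^2(E;\mathcal A)\to H^2(L;\mathcal A).$$
By Poincaré duality, the first group is a twisted homology group of $X$ in degree $N-2\ge2$, so it vanishes. By (B1), the second map factors through $H^2(X^*;\mathcal A)=0$. Hence $H^2(E;\mathcal A)=0$.

Taking $\mathcal A=\mathbb Q$ in (1) gives
$$\dim H^2(V;\mathbb Q)\le\dim H^0(V;\mathbb Q_{V-F})\le1.$$

Let $\Gamma=\pi_1(E)$. The map $H^2(\Gamma;\mathcal A)\to H^2(E;\mathcal A)$ is always injective, so the finitely generated group $\Gamma$ has cohomological dimension at most one. By Stallings' theorem [S], it is free. If its rank is at most one, then its quotient $\pi_1(V)$ is cyclic.

Suppose the rank is at least two. Lift the periodic flow to the universal cover $\widetilde E$. The lift commutes with $\Gamma$. Its time-one map is therefore a central deck transformation, and so is the identity. Thus $S^1$ acts on $\widetilde E$.

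The group $\Gamma$ acts properly on $\widetilde E/S^1$. It acts freely because it is torsion-free. So $\widetilde E/S^1\to V$ is a covering with deck group $\Gamma$. Its total space is simply connected by [CGM]. Hence $\pi_1(V)\cong\Gamma$ is free.

If $V$ is an oriented 3-manifold, its rational Betti numbers satisfy $b_1=b_2\le1$, so $\pi_1(V)$ is cyclic. By Perelman's geometrization theorem, $V$ is $S^3$, $S^1\times S^2$ or a lens space.

Conversely, each of these manifolds is a union of two solid tori. Let $A$ be the core of one of them. By Theorem A, $V$ is a tame quotient of $S^1\times\mathbb R^3\cong(\mathbb R^2-\{0\})\times\mathbb R^2$. ∎

## 6. Proof of Theorem E

Coefficients in this section are integers.

### Necessity

**The top two groups.** These restrictions hold for every simply connected open $n$-manifold $V$. Exhaust $V$ by compact connected codimension-zero submanifolds $K_i$ whose complements have no relatively compact components. Poincaré duality gives
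$$H_{n-j}(V)\cong\varinjlim H^j(V,V-K_i).$$
For $j=1$ the terms are $\widetilde H^0(V-K_i)$. They are finitely generated and free, and the bonding maps are split injections. So $H_{n-1}(V)$ is free.

For $j=2$ there are exact sequences
$$0\to H^1(V-K_i)\to H^2(V,V-K_i)\to H^2(V).$$
The outer groups are torsion-free, the last because $H_1(V)=0$. So $H_{n-2}(V)$ is torsion-free.

**The group $H_2$.** Let $q:X=\mathbb R^{n+1}\to V$ be tame. Delete the fixed set from $X$, $V$ and $C$, obtaining $X'$, $V'$ and $C'$. Since $F$ has codimension four in $X$, we have $H_1(X')=H_2(X')=0$.

By (B3), $E-F\to V'$ is a principal circle bundle. The set $L$ is a section over the closed set $V'-C'$. This section extends over an open neighbourhood $W$ and trivializes the bundle there. Then $W\times(S^1-\{1\})$ is an open neighbourhood in $X'$ of $q^{-1}(V'-C')$. By excision,
$$q_*:H_*(X',q^{-1}C')\to H_*(V',C')$$
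is an isomorphism.

Consequently, the mapping cone of $X'\to V'$ has the same homology as the mapping cone of the circle bundle $q^{-1}C'\to C'$. The Thom isomorphism now gives an exact sequence
$$0=H_2(X')\to H_2(V')\xrightarrow{\ e\ }H_0(C')\to H_1(X')=0.$$
On classes coming from $C'$, the map $e$ is cap product with the Euler class.

The set $F$ has codimension three in $V$. So $H_2(V)$ is the quotient of $H_2(V')$ by the classes of the small meridian 2-spheres of $F$. Each such sphere lies in $C'$ and carries the Hopf bundle. Hence $e$ sends it to plus or minus a standard basis element of $H_0(C')$. Therefore $H_2(V)$ is free.

### Sufficiency

Say that a nonempty compactum has *type $(G,j)$* if its reduced Čech cohomology is $G$ in degree $j$ and zero otherwise. For countable $G$, we construct three models.

**(a) $G$ free: type $(G,0)$ in $\mathbb R$.** Take a finite set, or a convergent sequence together with its limit.

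**(b) $G$ torsion-free: type $(G,1)$ in $\mathbb R^3$.** Write $G$ as an increasing union of finitely generated free abelian groups. Realize the inclusions on $H^1$ by an inverse sequence of finite wedges of circles. The inverse limit has type $(G,1)$. It has dimension at most one, so it embeds in $\mathbb R^3$ by the Menger–Nöbeling theorem.

**(c) $G$ arbitrary: type $(G,2)$ in $\mathbb R^4$.** Choose a free resolution
$$0\to\mathbb Z^{(J)}\to\mathbb Z^{(S)}\to G\to0,$$
with $J\subset\mathbb N$ and $S$ a closed discrete subset of $\mathbb R^2$. Put $Y=(\mathbb R^2-S)\times\mathbb R$, so that $H_1(Y)=\mathbb Z^{(S)}$.

For $i\in J$, let $Q_i=\mathbb R^2\times(i,i+1)$. Choose an open solid torus $T_i\subset Y\cap Q_i$ whose core represents the $i$-th relator. The open sets
$$\Omega_i=(T_i\times\mathbb R)\cup(Q_i\times(1,\infty))\subset\mathbb R^4$$
are disjoint and acyclic. Each meets $Y\times(-\infty,0)$ in $T_i\times(-\infty,0)$. By Mayer–Vietoris, the open set
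$$\Omega=(Y\times(-\infty,0))\cup\bigcup_i\Omega_i$$
has reduced homology $G$ in degree 1 and zero otherwise. By Alexander duality, $S^4-\Omega$ has type $(G,2)$. It is a proper compact subset of $S^4$, so it embeds in $\mathbb R^4$.

Suspension raises both the degree and the ambient dimension by one. For each $2\le k\le n-1$, we therefore get a compactum of type $(G_k,n-1-k)$ in $\mathbb R^{n-2}$:

* for $k=2$ and $k=n-1$, use (a);
* for $k=n-2\ge3$, use (b);
* for $3\le k\le n-3$, use (c).

Any two nonempty compacta in Euclidean space can be moved rigidly so that they meet in exactly one point. Indeed, each has a supporting hyperplane that meets it in a single point, and we place them on opposite sides of a common such hyperplane. So a wedge $K$ of our finitely many compacta embeds in $\mathbb R^{n-2}$.

By Corollary 2.1(a), $V=S^n-K$ is a noncompact tame quotient of $\mathbb R^{n+1}$. By Alexander duality, $H_k(V)\cong G_k$ for $2\le k\le n-1$. ∎
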